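# Frontiers and cut points of planar martingales and stochastic integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frontier, the pioneer points and the local cut points of planar Brownian motion have Hausdorff dimensions 4/3, 7/4 and 3/4. We prove that every planar stochastic integral with a continuous non-degenerate integrand has these dimensions, almost surely on all time intervals at once. No Markov property, conformal invariance or modulus of continuity is assumed. The dimensions change little under small adapted perturbations of the quadratic variation. They are also those of diffusions with VMO coefficients, and for measurable coefficients they hold locally on the Lebesgue set. An example shows that uniform ellipticity of the integrand is not enough.

## 1. Introduction

The fine geometry of Brownian paths has a long history. On the line, Dvoretzky, Erdős and Kakutani [5] proved that there are no points of increase. In the plane, Burdzy [3] found cut points, and Mandelbrot [16] conjectured that the frontier, or outer boundary, has dimension 4/3. Lawler [10] expressed such dimensions through intersection exponents. Lawler, Schramm and Werner [12, 13] computed these exponents, and obtained the dimensions 4/3, 7/4 and 3/4 for the frontier, the pioneer points and the cut points. Their work rests on conformal invariance.

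Two examples show that other planar martingales can behave differently. If $\beta$ is a real Brownian motion, the martingale $(\beta_t,\beta_t^2-t)$ traces a diffeomorphic image of the graph of $\beta$. Its integrand is continuous but degenerate, and all three sets have dimension 3/2. Next, consider the diffusion which has, near the origin, radial variance 1 and tangential variance $1-2/\log(1/|x|)$. Its coefficient is continuous and non-degenerate, yet it hits the origin (Gilbarg and Serrin [8]). A continuous non-degenerate integrand can even produce a singular law at a fixed time [7].

For real martingales, the Dubins–Schwarz theorem reduces such questions to Brownian motion. Balança and Herbin [2] use it to express the 2-microlocal regularity of a martingale through its quadratic variation. They deduce that, almost surely, $\int H\,dB$ has the regularity of $B$ at all times where the continuous integrand $H$ does not vanish.

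It is natural to ask whether this principle extends to the geometry of planar paths. A planar martingale is a time-changed Brownian motion only if it is conformal. Diffusions with smooth coefficients reduce to that case by isothermal coordinates and Girsanov's theorem, and simple random walk is known to have the Brownian exponents [4, 11]. We know of no result for general stochastic integrals.

Theorem 5.1 shows that the principle does extend. If $H$ is continuous, adapted and of rank two, then almost surely, on every time interval, the frontier, the pioneer points and the local cut points of $\int H\,dB$ have dimensions 4/3, 7/4 and 3/4. This follows from a stability theorem for martingales, Theorem 4.1. Theorem 6.1 treats diffusions with discontinuous coefficients. Example 1 gives a uniformly elliptic martingale whose cut points have dimension close to 1 with positive probability.

The Brownian proofs use estimates that are sharp up to constants, the Markov property and a zero–one law. None of these is available here, because the integrand remembers the whole past and introduces an error at every scale. We compare the martingale with Brownian motion in one annulus at a time. Each crossing receives a weight of conditional mean one, as in percolation on trees [15]. Crossings of disjoint annuli give orthogonal martingales, and this replaces independence in the second moment. Repeated trials near an extreme point of the path replace the zero–one law.

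Section 2 recalls the Brownian exponents, and Section 3 develops the comparison with Brownian motion. The theorem on martingales is proved in Section 4. It is applied to stochastic integrals in Section 5 and to stochastic differential equations in Section 6. The Brownian estimates and the construction of the example are in the appendix.

## 2. Preliminaries: Brownian exponents

We identify $\mathbb R^2$ with $\mathbb C$. We write $D(z,r)$ for an open disc, $\mathcal A(r,R)=\{r\le|x|\le R\}$, and $\dim$ for Hausdorff dimension. Filtrations satisfy the usual conditions. The *frontier* $\operatorname{Fr}K$ of a compact set is the boundary of the unbounded component of its complement.

Let $X[s,t]$ be the range of a continuous path $X$ on $[s,t]$. Its frontier, pioneer points and cut points are

$$
\begin{aligned}
\mathsf F[s,t]&=\operatorname{Fr}X[s,t],\\
\mathsf P[s,t]&=\{X_u: s<u\le t,\ X_u\in\operatorname{Fr}X[s,u]\},\\
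\mathsf C[s,t]&=\{X_u: s<u<t,\ X[s,u)\cap X(u,t]=\emptyset\}.
\end{aligned}
$$

We treat the three cases together. Let $\mathsf E$ stand for $\mathsf F$, $\mathsf P$ or $\mathsf C$, and put, respectively,
$$\xi=2/3,\qquad \xi=1/4,\qquad \xi=5/4 .$$
The local set $\mathsf E^{\rm loc}[s,t]$ is the union of the sets $\mathsf E[p,q]$ over rationals $s\le p<q\le t$. Each of the three properties of a point $X_u$ passes to any subinterval with $u$ in its interior.

A pair $(K_1,K_2)$ of compact subsets of $\mathbb C\setminus\{0\}$ is *admissible* if

- in case $\mathsf F$, the union $K_1\cup K_2$ does not separate $0$ from $\infty$;
- in case $\mathsf P$, the set $K_1$ does not separate $0$ from $\infty$;
- in case $\mathsf C$, the sets $K_1$ and $K_2$ are disjoint.

By Eilenberg's theorem [6], a compact subset of $\mathbb C\setminus\{0\}$ does not separate $0$ from $\infty$ if and only if it carries a continuous branch of the argument. This gives Janiszewski's property:

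**(J)** If two compact sets do not separate $0$ from $\infty$ and their intersection is connected, then their union does not separate $0$ from $\infty$.

**Theorem 2.1** (Lawler, Schramm and Werner [12, 13]). *Start two independent Brownian motions uniformly on the unit circle and stop them at radius $R$. As $R\to\infty$, the probability that their union does not disconnect the two circles is $R^{-2/3+o(1)}$. For the first path alone it is $R^{-1/4+o(1)}$. The probability that the paths are disjoint is $R^{-5/4+o(1)}$.*

A *crossing* of $\mathcal A(1,e^n)$ is the part of such a Brownian motion between its last visit to the unit circle and its arrival at radius $e^n$. We use the following standard facts [14, §2].

- A crossing has the law of $\exp(U+i\Theta)$, up to parametrization. Here $U$ is a three-dimensional Bessel process run from $0$ to $n$, and $\Theta$ is an independent Brownian motion with uniform initial angle.
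- Its law is invariant under the inversion $x\mapsto e^n/x$ followed by time reversal.
- After $U$ first hits $\eta$, it is a Brownian motion conditioned to reach radius $e^n$ before radius 1, an event of probability $\eta/n$.

Let $q_n$ be the probability that two independent crossings form an admissible pair. Let $p_n$ be the corresponding probability in Theorem 2.1 for $R=e^n$. Then $p_n\le q_n\le n^2p_{n-1}$, so
$$q_n=e^{-(\xi+o(1))n}.\tag{2.1}$$

## 3. Elliptic martingales and good scales

### 3.1. Definitions

Fix $\Lambda\ge1$ and $0<\varepsilon<1/10$. Unless stated otherwise, positive constants $c,C$ depend only on these two numbers. Let $\mathcal S_\Lambda$ be the set of symmetric $2\times2$ matrices with eigenvalues in $[1/\Lambda,\Lambda]$. A *$\Lambda$-martingale* is a planar continuous local martingale $X$ with $d\langle X\rangle_t=a_t\,dt$ and $a_t\in\mathcal S_\Lambda$.

**Definition 3.1.** A pair $(z,r)$ is *$\delta$-good* if there is a deterministic matrix $A(z,r)\in\mathcal S_\Lambda$ such that, for every stopping time $\tau$,
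$$\mathbb E\Big[\int_\tau^{\hat\tau}|a_s-A(z,r)|\,ds\ \Big|\ \mathcal F_\tau\Big]\le\delta r^2,\qquad \hat\tau=\inf\{t\ge\tau:X_t\notin D(z,r/\delta)\}.$$
The point $z$ is *$\delta$-good below $r_0$* if $(z,r)$ is $\delta$-good for all $r\le r_0$. The martingale is *$\delta$-regular* if all points are $\delta$-good below a common radius.

Let $\mathcal W$ be the space of continuous, eventually constant planar paths, with the uniform distance. Let $O$ be an open disc or annulus centred at $0$. We denote by $\mathbb P^A_x$ the law of Brownian motion with covariance $A$, started at $x$ and stopped on leaving $O$. The *piece* of $X$ from $\tau$, seen from $(z,r)$, is the path $t\mapsto (X_{\tau+r^2t}-z)/r$ stopped on leaving $O$.

### 3.2. Properties

**Lemma 3.2.** *Let $X$ be a $\Lambda$-martingale and $\tau$ a finite stopping time. The following hold conditionally on $\mathcal F_\tau$.*

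1. *The time that $X$ needs to move by $r$ has mean at most $Cr^2$. It exceeds $cr^2$ with probability at least $1/2$.*
2. *Consider a polygonal line from $X_\tau$ of length at most $\lambda\rho$. With probability at least $c(\lambda)>0$, $X$ comes within $\rho$ of its end before leaving its $3\rho$-neighbourhood.*
3. *If $X_\tau$ is at distance $y$ from a line, then $X$ moves by $R$ before hitting the line with probability at most $Cy/R$.*

*Proof.* The first statement follows from Itô's formula and Doob's inequality.

For the second, $|X-p|^{-2\Lambda^2}$ is a local submartingale away from $p$. Hence, from within $2\rho$ of $p$, the process comes within $\rho$ of $p$ before leaving $D(p,3\rho)$ with probability at least $c$. Iterate along the line.

For the third, assume $y<R$ and stop $X$ on leaving the strip of width $R$ along the line. It leaves through the far side with probability $y/R$, and the exit time has mean at most $\Lambda yR$. Doob's inequality concludes. ∎

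**Lemma 3.3.** *Given $O$, $k$ and $\eta>0$, there is $\delta>0$ with the following property. Let $(z,r)$ be $\delta$-good, and let $\omega$ be the piece from a stopping time $\tau$, seen from $(z,r)$. On $\{\tau<\infty,\ \omega(0)\in\bar O\}$,*
$$\big|\,\mathbb E[\phi(\omega)\mid\mathcal F_\tau]-\mathbb E^{A(z,r)}_{\omega(0)}\phi\,\big|\le\eta$$
*for every $k$-Lipschitz $\phi:\mathcal W\to[0,1]$. The function $\phi$ may depend on an $\mathcal F_\tau$-measurable parameter.*

*Proof.* By scaling, take $(z,r)=(0,1)$, and write $A=A(0,1)$. The process $\beta=X_\tau+A^{1/2}\int_\tau^{\tau+\cdot}a^{-1/2}dX$ is a Brownian motion with covariance $A$, with increments independent of $\mathcal F_\tau$. Since $|a^{1/2}-A^{1/2}|^2\le C|a-A|$, Doob's inequality shows that $X_{\tau+\cdot}$ and $\beta$ stay within $h=\delta^{1/3}$ of each other up to $\hat\tau$, except with probability $Ch$.

Suppose they do, and that $\delta$ is small. Then both paths leave $O$ between the first time $\beta$ is within $h$ of $O^c$ and the first time it is at distance $2h$ from $O$. As $\partial O$ is smooth, the oscillation of $\beta$ between these times tends to $0$ in probability with $h$, uniformly in the starting point and in $A$. So the distance between the stopped paths tends to $0$ in probability, uniformly. ∎

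**Lemma 3.4.** *Let $(\sigma_i,\tau_i]$ be finitely many pairwise disjoint stochastic intervals, all starting after a stopping time $\tau$. Let $V_i$ be bounded and $\mathcal F_{\tau_i}$-measurable, with $\mathbb E[V_i\mid\mathcal F_{\sigma_i}]=1$. Then $\mathbb E[\prod_iV_i\mid\mathcal F_\tau]=1$. The order of the intervals may be random.*

*Proof.* The martingale $\mathbb E[V_i\mid\mathcal F_t]$ equals 1 at time $\tau$ and varies only on $(\sigma_i,\tau_i]$. Two bounded martingales that vary on disjoint predictable sets have zero covariation. Their product is therefore a martingale that varies on the union of the two sets. Use induction. ∎

### 3.3. Brownian motion in one annulus

Consider two paths. The path $\omega_i$ starts in a compact set $S_i$ and is stopped on leaving $O_i$. For a function $f$ on $\mathcal W^2$, put
$$T_A^-f=\inf_{x\in S_1}\int \mathbb P_x^A(d\omega_1)\ \inf_{y\in S_2}\int \mathbb P_y^A(d\omega_2)\,f(\omega_1,\omega_2).$$
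Define $T_A^+f$ in the same way with suprema.

For the lower bound we need configurations that can be glued together. Put $e_1=-1$. Put $e_2=-1$ in cases $\mathsf F$ and $\mathsf P$, and $e_2=1$ in case $\mathsf C$. Let $\Gamma_i$ and $\Gamma_i'$ be the open cones around the direction $e_i$, with half-angles $\pi/4$ and $\pi/8$. We call $Z=\mathcal A(1/2,2)$ the *zone* and $J_i=\bar\Gamma_i\cap Z$ a *gate*.

For $L\ge10$, let $\mathcal V\subset\mathcal W^2$ be the open set of pairs whose ranges $K_1,K_2$ satisfy:

- **(V1)** $K_i\subset\{1/2<|x|<2L\}$ and $K_i\cap(Z\cup LZ)\subset\Gamma_i$;
- **(V2)** $K_1\cap\{|x|=1\}\subset\Gamma_1'$ and $K_2\cap\{|x|=L\}\subset\Gamma_2'$;
- **(V3)** the two sets $K_i\cup J_i\cup LJ_i$ form an admissible pair.

**Proposition 3.5.** *Take*
$$S_1=\bar\Gamma_1'\cap\{|x|=L\},\quad O_1=\{1<|x|<2L\},\qquad S_2=\bar\Gamma_2'\cap\{|x|=1\},\quad O_2=\{1/2<|x|<L\}.$$
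*There are $L\ge10$, $k$ and a $k$-Lipschitz function $f:\mathcal W^2\to[0,1]$ such that $f$ vanishes within $1/k$ of $\mathcal V^c$ and $T_A^-f\ge2L^{-\xi-\varepsilon}$ for all $A\in\mathcal S_\Lambda$.*

**Proposition 3.6.** *Take*
$$S_1=\{|x|=L\},\quad O_1=\{1<|x|<R\},\qquad S_2=\{|x|=1\},\quad O_2=D(0,L).$$
*For every large $L$ there are $R>L$ and a Lipschitz function $f:\mathcal W^2\to[0,1]$ such that $T_A^+f\le L^{-\xi+\varepsilon}$ for all $A\in\mathcal S_\Lambda$. Moreover $f=1$ if $\omega_1$ reaches radius $R$, or if the parts of the two ranges in $\mathcal A(1,L)$ form an admissible pair.*

Both propositions are proved in Appendix A.1.

## 4. Exceptional points of planar martingales

**Theorem 4.1.** *There is $\delta(\Lambda,\varepsilon)>0$ with the following property. Let $X$ be a planar continuous local martingale. Consider a countable family of processes, each a $\delta(\Lambda,\varepsilon)$-regular $\Lambda$-martingale on some interval $[p,\infty)$, where $\Lambda$ and $p$ may vary. Suppose that almost surely every time $t>0$ has a neighbourhood on which $X$ coincides with a member of the family. Then almost surely, for all $s<t$,*
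$$\big|\dim\mathsf F[s,t]-\tfrac43\big|\le3\varepsilon,\qquad\big|\dim\mathsf P[s,t]-\tfrac74\big|\le3\varepsilon,\qquad\big|\dim\mathsf C^{\rm loc}[s,t]-\tfrac34\big|\le3\varepsilon .$$

We prove the two bounds separately.

### 4.1. Proof of the lower bound

Let $X$ be a $\Lambda$-martingale. A *trial* is specified by a finite stopping time $\tau$ and a radius $r$. Put $z_0=X_\tau+2r$, let $\tau'$ be the next exit time from $D(z_0,3r)$, and define the half-strip
$$\Pi=\{x:\operatorname{Re}(x-z_0)>-0.6r,\ |\operatorname{Im}(x-z_0)|<4r\}.$$

**Proposition 4.2.** *There are $\delta,c>0$ such that the following holds for every trial. Let $G$ be a closed set of points that are $\delta$-good below $r$. There is an event in $\mathcal F_{\tau'}$, called success, whose probability given $\mathcal F_\tau$ is at least $c$ whenever $G$ covers half the area of $D(z_0,r/200)$.*

*On this event there is a set $Q\subset G$ with $\dim Q\ge2-\xi-2\varepsilon$. Each point of $Q$ is some $X_u$, $\tau<u<\tau'$, such that for every compact set $K$ disjoint from $\Pi$:*

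- *in case $\mathsf F$, $X_u\in\operatorname{Fr}(K\cup X[\tau,\tau'])$;*
- *in case $\mathsf P$, $X_u\in\operatorname{Fr}(K\cup X[\tau,u])$;*
- *in case $\mathsf C$, $X[\tau,u)\cap X(u,\tau']=\emptyset$.*

*In case $\mathsf F$, success also implies $\operatorname{Re}(X_{\tau'}-z_0)\le-0.7r$.*

*Proof.* Take $L,k,f$ from Proposition 3.5. Put $\eta=L^{-\xi-\varepsilon}/3$, and take $\delta$ from Lemma 3.3 for $O_1$ and $O_2$. Let $r_j=rL^{-j}$ and let $N$ be large. Fix a maximal $r_N$-separated subset of $G$, and let $\mathcal N$ be its part in $D(z_0,r/100)$. Under the area condition, $\#\mathcal N\ge c(r/r_N)^2$.

**Step 1: weights.** Put $H_i=\{\operatorname{Re}(e_i(x-z_0))>0.7r\}\cap D(z_0,3r)$. For $z\in\mathcal N$, divide the path after $\tau$ into the following stages.

1. *Entrance.* Run until $|X-z|=r$ or $X$ leaves $H_1$. The aim is to reach $z+r_1S_1$.
2. *Inward stages $j=0,\dots,N-1$.* Run the piece $\omega_1^j$ in $O_1$, seen from $(z,r_{j+1})$. Call $u_z$ the end of the last one.
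3. *Turn.* Run until $X$ is in $z+r_NS_2$, which is the aim, or leaves $D(z,2r_N)$. In cases $\mathsf F$ and $\mathsf P$ this takes no time.
4. *Outward stages $j=N-1,\dots,0$.* Run the piece $\omega_2^j$ in $O_2$, seen from $(z,r_{j+1})$.
5. *Exit.* Run until $X$ leaves $H_2$. The aim is to do so at time $\tau'$.

Each stage has a score. For the entrance, turn and exit, the score is the indicator of the aim. Its conditional mean is at least $c$, by Lemma 3.2(2). The inward and outward stages of index $j$ have scores
$$h_j=(g_j(\omega_1^j)-2\eta)_+\quad\text{and}\quad f(\omega_1^j,\omega_2^j),\qquad\text{where }g_j(\omega)=\inf_{y\in S_2}\mathbb E_y^{A(z,r_{j+1})}f(\omega,\cdot).$$
The *weight* of a stage is its score divided by the conditional mean of the score at the start of the stage. After a zero score, the remaining stages are empty and have weight 1. By (V1) and (V2), after a positive score the next piece starts in the required set $S_i$.

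By Lemma 3.3, $h_j$ has conditional mean at least $2L^{-\xi-\varepsilon}-3\eta=L^{-\xi-\varepsilon}$. If $h_j>0$, the outward score has conditional mean at least $g_j(\omega_1^j)-\eta=h_j+\eta$. So all weights are bounded by $C$, and when both stages of index $j$ take place,
$$\text{the product of their two weights is at most }L^{\xi+\varepsilon}.\tag{4.1}$$
Let $W_z$ be the product of all the weights. It is $\mathcal F_{\tau'}$-measurable and $\mathbb E[W_z\mid\mathcal F_\tau]=1$.

**Step 2: second moment.** Suppose $r_{m+1}<|z-w|\le r_m$. In the product $W_zW_w$, keep the inward and outward weights of $z$ with $j\le m-2$ or $j\ge m+2$, and those of $w$ with $j\ge m+2$. When $W_zW_w>0$, the other weights have product at most $CL^{(\xi+\varepsilon)m}$, by (4.1).

The three groups of stages that we keep take place in the disjoint sets
$$\{|x-z|\ge r_{m-1}/2\},\qquad \bar D(z,2r_{m+2}),\qquad \bar D(w,2r_{m+2}).$$
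They therefore occupy disjoint stochastic intervals, and Lemma 3.4 gives
$$\mathbb E[W_zW_w\mid\mathcal F_\tau]\le C\Big(\frac r{|z-w|\vee r_N}\Big)^{\xi+\varepsilon}.$$
For $z=w$ this bound follows directly from (4.1).

Let $\nu_z$ be the uniform probability on $D(z,r_N/4)$, and put $\mu_N=(r_N/r)^2\sum_{z\in\mathcal N}W_z\nu_z$. Given $\mathcal F_\tau$, the mass of $\mu_N$ has mean at least $c$. The energy
$$\iint(r/|x-y|)^{2-\xi-2\varepsilon}\,\mu_N(dx)\mu_N(dy)$$
has mean at most $C$, and it dominates the square of the mass. By the Paley–Zygmund and Markov inequalities, with probability at least $c$ the mass is at least $c$ and the energy at most $C$.

Success is the event that this happens for infinitely many $N$. Its probability is again at least $c$. On this event a subsequence of $\mu_N$ converges to a non-zero measure of finite energy. Its support $Q\subset G$ has dimension at least $2-\xi-2\varepsilon$, by the energy method [17, Chapter 4].

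Along a further subsequence, any given $x\in Q$ is a limit of points $z$ with $W_z>0$ and $u_z\to u$. Then $X_u=x$ and $\tau<u<\tau'$.

**Step 3: geometry in cases $\mathsf F$ and $\mathsf P$.** Suppose $W_z>0$. Form block $j$ from the ranges of the two stages of index $j$ and their gates. In case $\mathsf P$, use only the inward stage. By (V3), no block separates $z$ from $\infty$. By (V1), consecutive blocks meet exactly in their common gate, and other pairs of blocks are disjoint.

Let $H'=\{\operatorname{Re}(x-z_0)\le-0.6r\}\cap\bar D(z_0,4r)$. The union of $H'$ and the outermost gate lies in an open half-plane that omits $z$. It meets the blocks exactly in that gate. By (J), there is a curve from $z$ to $\infty$ that avoids $H'$ and all the blocks.

Follow this curve to the circle $|x-z_0|=3.5r$. Continue along the circle inside $\Pi$ to its rightmost point, and then go horizontally to the right. This joins $z$ to $\infty$ inside $\Pi$. The resulting curve avoids $X[\tau,\tau']$ in case $\mathsf F$, and $X[\tau,u_z]$ in case $\mathsf P$.

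Letting $z\to x$ proves case $\mathsf F$. In case $\mathsf P$, fix $\rho>0$. Eventually $D(x,\rho)$ contains $z$ and the path between times $u_z$ and $u$. So $\bar D(x,\rho)$ can be reached from $\infty$ without first meeting $K\cup X[\tau,u]$. As $\rho$ is arbitrary, $x$ is on the frontier of this set.

**Step 4: geometry in case $\mathsf C$.** If $W_z>0$ and $\tau\le s\le u_z\le t\le\tau'$, we claim that
$$|X_s-X_t|\ge c|X_s-z|-Cr_N,\qquad \max_{[s,u_z]}|X-z|\le C|X_s-z|.\tag{4.2}$$
The second inequality follows from the definition of the stages.

For the first, translating one of the pieces of index $j$ by at most $1/k$ keeps the pair in $\mathcal V$. So each stage of index $j$ stays at distance at least $r_{j+1}/k$ from the other stage and from that stage's gates. This settles the case where $s$ and $t$ have the same index. It also settles adjacent indices when one of the two points is in the common zone, since that point then lies in a gate.

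For all other pairs of indices, the two distances to $z$ differ by a factor of at least 2. If $s$ is in the entrance or $t$ is in the exit, (V1) gives $|X_s-X_t|\ge r/10$. The turn is covered by the term $Cr_N$.

Now pass to the limit in (4.2). If $X_s=X_t$ with $s<u<t$, then $X_s=x$ and $X$ is constant on $[s,u]$. This is impossible for a $\Lambda$-martingale. ∎

We next repeat the trials. Let $X$ be $\delta$-regular, so that we may take $G=\mathbb C$ at small radii. Put $Y=\operatorname{Re}(X-X_0)$, let $T_\ell$ be its hitting time of $\ell$, and let $\rho_j=10^{-j}$.

For $\ell>0$ and large $j$, *trial $(\ell,j)$* starts at $T_{\ell-10\rho_j}$ and has radius $\rho_j$. The earlier path avoids its half-strip. It ends before $T_{\ell-\rho_j}$, which is when trial $(\ell,j+1)$ starts. Hence, for each $\ell$, almost surely infinitely many of these trials succeed. For the frontier we also need a success that is not covered up later.

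**Lemma 4.3.** *Fix $b>0$. Let $\theta$ be the first time at which $Y$ is $b$ below its running maximum, and let $S=\max_{[0,\theta]}Y$. Almost surely, for every $h>0$, some successful trial $(\ell,j)$ has the following properties: $\tau'\le\theta$, its half-strip $\Pi$ lies at levels above $S-h$, and $X[\tau',\theta]\cap\Pi=\emptyset$.*

*Proof.* Fix large numbers $j_0$ and $\lambda$. Call trial $(\ell,j)$ *complete* if it succeeds, $X$ avoids $\Pi$ during $[\tau',T_{\ell-\rho_j}]$, and $X$ is then at distance at least $2\lambda\rho_j$ from $\Pi$. Apply Lemma 3.2(2) to a line that goes vertically from $X_{\tau'}$ and then to the right. It shows that a trial is complete with conditional probability at least $c(\lambda)$.

Choose $j_1$ with $(1-c(\lambda))^{j_1-j_0}\le1/\lambda$, and put $\Delta=\rho_{j_1}$. For a multiple $\ell\ge10\rho_{j_0}$ of $\Delta$, let $B_\ell=\{\ell\le S<\ell+\Delta\}$. On $B_\ell$ we have $T_\ell\le\theta<T_{\ell+\Delta}$ and $Y_\theta<\ell+\Delta-b$. So for any stopping time $\zeta$, optional stopping gives
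$$\mathbb P(B_\ell,\ \zeta\le\theta\mid\mathcal F_\zeta)\le\frac{\ell+\Delta-Y_\zeta}{b}\,\mathbf 1_{\{\zeta<T_{\ell+\Delta}\}}.\tag{4.3}$$

Consider the first complete trial $(\ell,j)$ with $j_0\le j\le j_1$, and write $\rho=\rho_j$. On $B_\ell$, this trial exists and $X[\tau',\theta]$ avoids its half-strip, unless one of three events occurs.

1. No trial is complete. By (4.3) with $\zeta=T_\ell$, this has probability at most $\Delta/(\lambda b)$ jointly with $B_\ell$.
2. $X$ moves by $\lambda\rho$ during $[T_{\ell-\rho},T_\ell]$. By Lemma 3.2(3) and (4.3), the joint probability is at most $C\Delta/(\lambda b)$.
3. Neither of these occurs, and the first visit $\zeta$ to $\bar\Pi$ after $T_\ell$ satisfies $\zeta\le\theta$. Here $X_{T_\ell}$ is at distance at least $\lambda\rho$ from $\Pi$. By Lemma 3.2(3), $\zeta<T_{\ell+\Delta}$ has conditional probability at most $C\Delta/(\lambda\rho)$. Since $\ell+\Delta-Y_\zeta\le10\rho$, (4.3) bounds the joint probability by $C\Delta/(\lambda b)$.

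Sum over $\ell\le\ell_0$. The probability that $10\rho_{j_0}\le S\le\ell_0$ and the conclusion fails for $h=10\rho_{j_0}$ is at most $C\ell_0/(\lambda b)$. Let $\lambda\to\infty$, and then let $j_0,\ell_0\to\infty$. ∎

We can now prove the lower bounds in Theorem 4.1. Apply the preceding results to every member of the family, started at every rational time, for all rational $b$ and $\ell$ and a countable dense set of rotations.

Let $s<t$. The range $X[s,t]$ is not contained in a segment, because the bracket is positive definite. So after one of the rotations, $\operatorname{Re}X$ has a maximum over $[s,t]$ that exceeds both endpoint values. This maximum is attained at a unique time $t^*$. Indeed, $\operatorname{Re}X$ is a Brownian motion run with a strictly increasing clock, and Brownian local maxima have distinct values. Let $I\subset(s,t)$ be an open interval around $t^*$ on which $X$ coincides with a member of the family.

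In cases $\mathsf P$ and $\mathsf C$, start from a rational $p\in I$ with $p<t^*$. Choose a rational level $\ell$ strictly between the maxima of $Y=\operatorname{Re}(X-X_p)$ over $[s,p]$ and over $[s,t]$. For large $j$, trial $(\ell,j)$ takes place in $I$ and $K=X[s,\tau]$ avoids its half-strip. One of these trials succeeds, which gives the bound.

In case $\mathsf F$, choose a rational $b$ such that $\operatorname{Re}X$ drops by $b$ after $t^*$ within $I$. Then choose a rational $p<t^*$ in $I$ such that its oscillation on $[p,t^*]$ is less than $b$. In Lemma 4.3, started at $p$, we then have $\theta\in I$ and $S=Y_{t^*}$. For some $h>0$, the set $X[s,p]\cup X[\theta,t]$ lies at levels at most $S-h$. The lemma provides a successful trial whose half-strip is disjoint from $K=X[s,\tau]\cup X[\tau',t]$. Hence $\dim\mathsf F[s,t]\ge4/3-2\varepsilon$.

### 4.2. Proof of the upper bound

**Proposition 4.4.** *There is $\delta>0$ such that the following holds for every $\Lambda$-martingale and all $p<q$. Almost surely, the points of $\mathsf E[p,q]$ that are $\delta$-good below some radius form a set of dimension at most $2-\xi+3\varepsilon$.*

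*Proof.* A Brownian motion with covariance in $\mathcal S_\Lambda$ goes from radius 1 to radius $L$ before radius $1/2$ with probability of order $1/\log L$. Take $L$ so large that this probability exceeds $2L^{-\varepsilon}$, that $L^\varepsilon\ge2$, and that Proposition 3.6 applies. With its function $f$ and $\eta=L^{-2}/2$, take $\delta$ from Lemma 3.3 for $O_1$, $O_2$ and $\{1/2<|x|<L\}$.

Let $z$ be $\delta$-good below $r_0$, and put $r_j=r_0L^{-j}$. Let $\Omega_z$ be the event that $X_p,X_q\notin\bar D(z,r_0)$ and that $\mathsf E[p,q]$ meets $D(z,r_N/2)$. We claim that
$$\mathbb P(\Omega_z)\le C(r_0,q)\,L^{(-\xi+3\varepsilon)N}.\tag{4.4}$$

Measure radii from $z$, and let $\sigma_1$ be the first time after $p$ at radius $r_0$. The $m$th *descent* runs from $\sigma_m$ until radius $r_N$. An *attempt* then starts, and lasts until radius $r_0$ or $r_N/2$. In the first case the attempt is final, and its end is $\sigma_{m+1}$. In the second case, a new attempt starts at the next visit to radius $r_N$.

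By Lemma 3.3 applied at $N$ scales, each attempt is final with conditional probability at least $L^{-\varepsilon N}$. Given a descent, the mean number of attempts is therefore at most $L^{\varepsilon N}$. By Lemma 3.2(1), the mean number of $m$ with $\sigma_m<q$ is at most $C(r_0,q)$.

Fix a descent and one of its attempts. For $j<N$, define two pieces seen from $(z,r_{j+1})$. The piece $\omega_1^j$, in $O_1$, begins at the first visit to radius $r_j$ in the descent. The piece $\omega_2^j$, in $O_2$, begins at the first visit to radius $r_{j+1}$ from the start of the attempt.

On $\Omega_z$, the exceptional point is visited between some descent and its final attempt, and both lie in $[p,q]$. For this descent and this attempt, the definition of $\mathsf E$ gives $f(\omega_1^j,\omega_2^j)=1$ for every $j$.

Put $g_j(\omega)=\sup_{y\in S_2}\mathbb E_y^{A(z,r_{j+1})}f(\omega,\cdot)$. Condition successively on the outward pieces and use Lemma 3.3. At the start of any attempt, the conditional mean of $\prod_jf(\omega_1^j,\omega_2^j)$ is at most $\prod_j(g_j(\omega_1^j)+\eta)$. Set this last product to zero if the descent never ends. Its conditional mean at time $\sigma_m$ is then at most
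$$(L^{-\xi+\varepsilon}+2\eta)^N\le L^{(-\xi+2\varepsilon)N}.$$
Summing over attempts and descents proves (4.4).

Any bounded set of points that are $\delta$-good below $r_0$ is covered by $O(L^{2N})$ discs $D(z,r_N/2)$ centred in the set. By (4.4), those of its points that lie in $\mathsf E[p,q]$, at distance more than $2r_0$ from $X_p$ and $X_q$, form a set of dimension at most $2-\xi+3\varepsilon$ almost surely. Let $r_0\to0$. ∎

Apart from $X_s$ and $X_t$, each set in Theorem 4.1 is covered by countably many sets $\mathsf E[p,q]$, with $p,q$ rational, for members of the family. This gives the upper bounds and completes the proof of the theorem. ∎

## 5. Frontier of stochastic integrals

Let $B$ be an $m$-dimensional Brownian motion. Let $b$ be a progressive planar process with locally square integrable paths, and let $H$ be a progressive $2\times m$ matrix. We consider
$$X_t=X_0+\int_0^tH_u\,dB_u+\int_0^tb_u\,du .$$

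**Theorem 5.1.** *Suppose that $H$ is continuous and has rank two at all times. Then almost surely, for all $s<t$,*
$$\dim\mathsf F[s,t]=\frac43,\qquad\dim\mathsf P[s,t]=\frac74,\qquad\dim\mathsf C^{\rm loc}[s,t]=\frac34 .$$

**Theorem 5.2.** *For every $\varepsilon>0$ there is $\kappa>0$ with the following property. If $H$ is any progressive process with $|HH^T-I|\le\kappa$, then almost surely, for all $s<t$, the three dimensions are within $\varepsilon$ of these values.*

*Proof of both theorems.* Put $a=HH^T$ and $v=H^Ta^{-1}b$, so that $b=Hv$. Set $v$ to zero once $\int|v|^2$ reaches $n$. This changes $X$ only after a time that tends to infinity with $n$, and Girsanov's theorem then removes the drift. So we may assume $b=0$.

By Lemma 3.2(1), a $\Lambda$-martingale is $\delta$-regular if $|a-A|\le c\delta^3$ for a constant matrix $A\in\mathcal S_\Lambda$. Theorem 5.2 therefore follows from Theorem 4.1.

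For Theorem 5.1, fix $\varepsilon$. For each rational positive definite matrix $A$, choose $\Lambda$ and $\kappa$ such that $|a-A|\le\kappa$ makes a martingale a $\delta(\Lambda,\varepsilon)$-regular $\Lambda$-martingale. For rational $p$, let $\tilde a$ equal $a$ from time $p$ until $|a-A|\ge\kappa$, and equal $A$ afterwards. The processes
$$X_p+\int_p^{\cdot}\tilde a^{1/2}a^{-1/2}\,dX$$
form a family as in Theorem 4.1, because $a$ is continuous. Let $\varepsilon\to0$. ∎

**Remark 5.3.** Since the conclusions hold on all intervals at once, they survive any continuous strictly increasing time change. The time change need not be adapted or absolutely continuous.

The continuity assumption cannot be replaced by uniform ellipticity.

**Example 1.** For every $\varepsilon>0$ there are a constant $\eta>0$ and a progressive process $h$ with $|h|\le1$ such that the martingale
$$X_t=\Big(B^1_t,\ \int_0^th_u\,dB_u^1+\eta B_t^2\Big)$$
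has, with positive probability, a set of cut points of dimension at least $1-\varepsilon$. It is constructed in Appendix A.2.

## 6. Application to stochastic differential equations

Let $X$ be any weak solution of the planar equation
$$dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt .$$
The coefficients are Borel, $b$ is bounded, and $a=\sigma\sigma^T$ takes values in $\mathcal S_\Lambda$. Let $a_{z,R}$ be the mean of $a$ over $D(z,R)$, and put
$$\operatorname{osc}(z,R)=R^{-1}\|a-a_{z,R}\|_{L^2(D(z,R))},\qquad \mathcal R=\{z:\operatorname{osc}(z,R)\to0\text{ as }R\to0\}.$$
The set $\mathcal R$ contains all Lebesgue points of $a$. The coefficient is VMO if the convergence is uniform in $z\in\mathbb C$.

**Theorem 6.1.**

1. *If $a$ is VMO, the conclusion of Theorem 5.1 holds.*
2. *For any such Borel coefficient $a$, almost surely, for all $s<t$,*
$$\dim(\mathsf F^{\rm loc}[s,t]\cap\mathcal R)=\tfrac43,\qquad\dim(\mathsf P^{\rm loc}[s,t]\cap\mathcal R)=\tfrac74,\qquad\dim(\mathsf C^{\rm loc}[s,t]\cap\mathcal R)=\tfrac34 .$$

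*Proof.* By Girsanov's theorem we may assume $b=0$. Krylov's estimate [9, Chapter 2] states that if $\hat\tau$ is the first time after $\tau$ at which $X$ is outside $D(z,R)$, then
$$\mathbb E\Big[\int_\tau^{\hat\tau}|\phi(X_u)|\,du\ \Big|\ \mathcal F_\tau\Big]\le CR\,\|\phi\|_{L^2(D(z,R))}.$$
Hence $(z,r)$ is $\delta$-good as soon as $\operatorname{osc}(z,r/\delta)\le c\delta^3$. The first statement now follows from Theorem 4.1. The upper bounds in the second follow from Proposition 4.4.

For the lower bounds, Egorov's theorem gives compact sets $G_m\subset\mathcal R$ on each of which the convergence is uniform, and whose union has full measure. By Krylov's estimate, for almost every time $p$, the point $X_p$ is almost surely a density point of some $G_m$. Fix a countable dense set of such times.

For each of them, start a trial of radius $10^{-j}$ at the first time after $p$ when $|X-X_p|=10^{-j}$. These trials occupy disjoint time intervals, in a deterministic order. If $X_p$ is a density point of $G_m$, Proposition 4.2 applies with $G=G_m$ for all large $j$. So almost surely infinitely many trials succeed. Take $K=\emptyset$ and let $\varepsilon\to0$. ∎

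Thus every uniformly elliptic planar diffusion has local cut points, and the Brownian values are lower bounds for the dimensions of its three local sets.

**Example 2.** If $a$ has locally bounded variation, the complement of $\mathcal R$ has dimension at most one [1, §3.7]. Then $\mathsf F^{\rm loc}[s,t]$ and $\mathsf P^{\rm loc}[s,t]$ have dimensions exactly 4/3 and 7/4. This covers coefficients that are constant on the cells of a finite polygonal partition.

We do not know whether, for some measurable coefficient, the complement of $\mathcal R$ can carry a part of the frontier of dimension greater than 4/3.

## Appendix A. Proofs of technical results

### A.1. Brownian estimates

We begin with two reductions.

First, it suffices to estimate indicator functions. For an open set $\mathcal V$ and a closed set $\mathcal U$, as $k\to\infty$,
$$1\wedge(k\,d(\cdot,\mathcal V^c)-1)_+\uparrow\mathbf 1_{\mathcal V},\qquad(1-k\,d(\cdot,\mathcal U))_+\downarrow\mathbf 1_{\mathcal U}.$$
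The law $\mathbb P_x^A$ is weakly continuous in $(x,A)$. For continuous functions on a compact space, increasing limits commute with infima and decreasing limits commute with suprema. Apply this in $y$ and then in $(x,A)$. It shows that $\inf_AT_A^-$ passes to the first limit and $\sup_AT_A^+$ passes to the second.

Second, a Brownian motion with covariance $A\in\mathcal S_\Lambda$ is, up to a constant change of speed, the image of a standard one by a linear map $M$ that fixes the real axis pointwise. The norms of $M$ and $M^{-1}$ are bounded in terms of $\Lambda$, and $M$ preserves admissibility. Choose $\ell=\ell(\Lambda)$ such that
$$|Mx|>2\ \text{ if }|x|\ge e^{\ell-2},\qquad |Mx|<L/2\ \text{ if }|x|\le Le^{2-\ell}.$$
Write $L=e^{n+2\ell}$, and use the coordinates $(u,\theta)\mapsto Me^{\ell+u+i\theta}$. Crossings now run between $u=0$ and $u=n$. The constants below do not depend on $n$.

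**Proof of Proposition 3.5.**

*Step 1: separation.* This step follows an idea of [14, §4.1]. Let $\kappa$ be small and put $\eta=\kappa^2$. Two crossings are *separated at $u=0$* if their initial angles are at distance at least $20\kappa$ on the circle, and each satisfies $|\Theta_t-\Theta_0|\le\kappa$ whenever $U_t\le2\eta$. Separation at $u=n$ is defined by time reversal.

By scaling and the transience of $U$, a crossing violates the second condition with a probability that tends to $0$ with $\kappa$, uniformly in $n$. After the first violation it still has to cross from $u=1$ to $u=n$. The other crossing is independent and rotation invariant. So a violation together with admissibility has probability at most $o(1)\,q_{n-1}$.

Given the initial angles, the angles at the first hits of $u=1$ have a bounded density. So a violation of the first condition together with admissibility has probability at most $C\kappa\,q_{n-1}$.

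Since $\xi<2$, (2.1) gives arbitrarily large $n$ with $q_n\ge e^{-2}q_{n-1}$. Fix $\kappa$ small enough. For these $n$, two crossings are admissible and separated at both ends with probability at least $q_n/2$.

*Step 2: funnels.* A *funnel* at $u=0$ is a set
$$\Phi=\{u\le2\eta,\ \theta^-(u)\le\theta\le\theta^+(u)\},\qquad 0<\theta^+-\theta^-<2\pi .$$
The functions $\theta^\pm$ are constant for $u\ge-1/2$, constant for $u\le-1$, and linear in between. The arc of angles for $u\ge-1/2$ is the *mouth*. A funnel for path $i$ is, for $u\le-1$, a fixed sector around $e_i$, thin enough to lie in $\Gamma_i'$ for every $M$. Funnels $\Phi'$ at $u=n$ are defined symmetrically.

We claim that there is a finite family of funnels, independent of $n$, from which one can choose funnels that *fit* any admissible separated pair $(\gamma_1,\gamma_2)$. This means that:

- the mouths of $\Phi_i$ and $\Phi_i'$ contain the $2\kappa$-neighbourhoods of the corresponding end angles of $\gamma_i$;
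- the sets $\gamma_i\cup\Phi_i\cup\Phi_i'$, truncated to any bounded range of $u$, form an admissible pair.

Take the endpoints of the mouths on a grid of mesh at most $\kappa$, as close as possible. By separation, $\gamma_i\cap\{u\le2\eta\}\subset\Phi_i$.

In case $\mathsf C$ the two mouths are disjoint, and linear interpolation gives disjoint funnels. In case $\mathsf P$, a branch of the argument on $\gamma_1$ agrees on $\gamma_1\cap\Phi_1$ with a branch on $\Phi_1$. It therefore extends to the union. The same holds at the other end.

In case $\mathsf F$, lift the two crossings to the strip $0\le u\le n$ by a branch of the argument on $\gamma_1\cup\gamma_2$. If they are disjoint, choose the branch so that the lift of $\gamma_2$ lies between that of $\gamma_1$ and its translate by $2\pi$. If they meet, the union of the lifts is connected and avoids the translates of the lift of $\gamma_1$ by $\pm2\pi$. In both situations the lifted end angles differ by less than $2\pi$ at each end, and hence by at most $2\pi-20\kappa$. Take $\Phi_1=\Phi_2$, with a mouth that spans the interval between them, and likewise $\Phi_1'=\Phi_2'$. The branch again extends to the funnels. This proves the claim.

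Consequently, some fixed choice of funnels fits with probability at least $cq_n$.

*Step 3: building the paths.* Ask $\omega_2$ to do three things in turn.

(a) It stays in $\{|x|>1/2\}$, and in the union of the interiors of $J_2$ and $\Phi_2$, until it hits $u=\eta$.

(b) It reaches $u=n$ before $u=0$.

(c) It stays in $\Phi_2'$ until $|x|=L$.

Call the points of a mouth at distance at least $\kappa$ from its ends its *core*. On the event (a), the hitting distribution on $u=\eta$ dominates $c$ times the uniform measure on the core, for every starting point in $S_2$. Indeed, Lemma 3.2(2) brings the path to a fixed small disc in the funnel near $u=-3/2$. From there, the Poisson kernel of the fixed polygon $\Phi_2\cap\{-2<u<\eta\}$ is bounded below on the core.

It follows that the law of part (b) dominates $c/n$ times the law of a crossing after its first hit of $u=\eta$, restricted to start in the core. If part (b) ends in the core of $\Phi_2'$, then (c) has probability at least $c$, by Lemma 3.2(2).

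Ask the same of $\omega_1$ in the opposite direction, starting through $LJ_1$ and $\Phi_1'$. Suppose the two middle parts come from crossings that the funnels fit. Then (V1) and (V2) hold by construction. For (V3), add the gates to the funnels. Each gate meets its funnel in a connected set, so (J) applies in cases $\mathsf F$ and $\mathsf P$. In case $\mathsf C$, the cones $\bar\Gamma_1$ and $\bar\Gamma_2$ are disjoint in the zones. Therefore
$$\inf_AT_A^-\mathbf 1_{\mathcal V}\ge cn^{-2}q_n .$$
By (2.1), this exceeds $3L^{-\xi-\varepsilon}$ for a suitable large $n$. ∎

**Proof of Proposition 3.6.** A *coincidence* is an equality $\omega_i(s)=\omega_j(t)$ with $(i,s)\ne(j,t)$, at times strictly between $0$ and the stopping times. It is *stable* if, for every $h>0$, all sufficiently close pairs of paths have a coincidence at times within $h$ of $s$ and $t$.

Almost surely, all coincidences are stable. To see this, take rational time intervals $I$ and $I'$, with $I$ before $I'$ if $i=j$. Consider the first time in $I'$ at which $\omega_j$ meets $\omega_i(I)$. By the strong Markov property and Blumenthal's law, $\omega_j$ then makes arbitrarily small loops around the meeting point, in arbitrarily short times. These loops can be required to follow closely a polygon that crosses itself transversally, so they persist under small perturbations. The path $\omega_i$ is not constant on $I$, so it and its small perturbations must cross them.

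This argument also applies to a fixed path $\omega_1$. The null set of exceptional paths $\omega_1$ therefore does not depend on the starting point of $\omega_2$.

Let $\mathcal U_0$ be the set of pairs whose ranges in $\mathcal A(1,L)$ are admissible. Unless $\omega_1$ reaches radius $R$, the two paths contain crossings $\gamma_1,\gamma_2$ of $\{0\le u\le n\}$. If these are not admissible, this is witnessed by at most two coincidences. The witness is one of the following:

- an intersection, in case $\mathsf C$;
- a loop of one crossing with non-zero winding number;
- in case $\mathsf F$, two intersections at which the differences of the continuous arguments are unequal.

Indeed, without such a witness in cases $\mathsf F$ and $\mathsf P$, the arguments along the crossings define a branch. By stability the witness persists under small perturbations, and it stays in $\mathcal A(1,L)$. So, almost surely, non-admissible crossings imply $(\omega_1,\omega_2)\notin\overline{\mathcal U_0}$.

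The path $\omega_1$, continued if necessary, first hits $u=n$ with a bounded density. The path $\omega_2$ first hits $u=0$ with a bounded density. So the law of each $\gamma_i$ is at most $C$ times that of a crossing, uniformly in the starting point. For the closed set $\mathcal U=\overline{\mathcal U_0}\cup\{\sup|\omega_1|\ge R\}$ we obtain
$$\sup_AT_A^+\mathbf 1_{\mathcal U}\le Cq_n+\sup_{x,A}\mathbb P_x^A(\omega_1\text{ reaches radius }R).$$
By (2.1), the first term is at most $L^{-\xi+\varepsilon}/3$ for large $L$. By recurrence, the second tends to $0$ as $R\to\infty$. ∎

### A.2. Martingale example

We construct the martingale of Example 1. Fix $0<\varepsilon<1$ and a large integer $N$. Put
$$\rho=N^{-1-\varepsilon},\qquad\eta=\rho/N,\qquad T=(1-N\rho^2)^{-1}\le2 .$$
Divide $[0,T]$ into $N+1$ intervals of length $1/(N+1)$, which form its *own time*, separated by $N$ *children* of length $\rho^2T$. Divide each child in the same way after scaling, and continue.

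Almost every $t\le T$ belongs to the own time of exactly one interval $I$. If $I$ has generation $k$, put
$$\beta^I_t=\rho^{-k}\int_0^t\mathbf 1_{\text{own time of }I}\,dB^1,$$
and let $h_t$ be $-2\beta_t^I$ truncated to $[-1,1]$. Put $h=0$ after $T$. After Brownian scaling, the increments of $X$ on the children of $[0,T]$ are independent copies of $X$ on $[0,T]$.

Write $\beta=\beta^{[0,T]}$, let $\beta'$ be the same integral against $B^2$, and let $v_t$ be the own time elapsed by time $t$. Call $[0,T]$ *tame* if $|\beta|\le1/10$ and $\eta|\beta'|\le\rho/100$ throughout, and the range of $X$ on each child has diameter at most $1/(100N)$. Define tameness of the other intervals by scaling.

The last two conditions have probability tending to 1 as $N\to\infty$, by Gaussian tail bounds. So an interval is tame with probability at least $2c_0$, where $c_0>0$ does not depend on $N$.

If $[0,T]$ is tame, Itô's formula shows that its own time contributes $\beta+i(v-\beta^2+\eta\beta')$ to $X$. Therefore
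$$|\operatorname{Re}X_t|\le0.11,\qquad|\operatorname{Im}X_t-v_t|\le0.03 .\tag{A.1}$$
For $s<t$, put $\Delta=v_t-v_s$ and $\lambda(x)=\operatorname{Im}x+(\beta_s+\beta_t)\operatorname{Re}x$. Then
$$\lambda(X_t-X_s)\ge\Delta-\frac\rho{50}+\sum_{\text{children }I}\lambda\big(\text{increment of }X\text{ on }I\cap[s,t]\big).\tag{A.2}$$
At most $(N+1)\Delta+1$ children contribute to the sum, and each contributes at least $-1/(50N)$. In particular, for large $N$, the ranges of different children are at distance at least $\rho$.

Call a child *central* if $v\in[1/3,2/3]$ on it, and let $m=\lceil c_0N/4\rceil$. Say that a tame interval has depth $0$, and that it has depth $n+1$ if at least $m$ of its central children have depth $n$. For large $N$, Chebyshev's inequality and induction show that each depth has probability at least $c_0$. These events decrease with $n$. So with probability at least $c_0$ there is an infinite $m$-ary tree of tame intervals rooted at $[0,T]$, each a central child of its parent.

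Let $u$ be the intersection of a branch $I_0\supset I_1\supset\cdots$, and let $s<u<t$ in $[0,T]$. Rescale the smallest interval of the branch that contains both $s$ and $t$, so that we may assume it is $I_0$. Then $[s,t]\cap I_1$ contains $u$ and an endpoint of $I_1$. It therefore contains at least a third of the own time of $I_1$. By (A.1) applied to $I_1$, this child contributes at least $\rho/5$ to (A.2). Hence
$$\lambda(X_t-X_s)\ge\Delta-\frac\Delta{25}-\frac\rho{50}+\frac\rho5>0 .$$
Thus $X_s\ne X_t$, and $X_u\in\mathsf C[0,T]$.

Distinct intervals of generation $k$ in the tree have ranges at distance at least $\rho^k$. By the mass distribution principle [17, Chapter 4], these cut points form a set of dimension at least $\log m/\log(1/\rho)$. As $N\to\infty$ this tends to $1/(1+\varepsilon)$, which exceeds $1-\varepsilon$. ∎
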